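\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qed}{\hfill$\blacksquare$\medskip}
\newcommand{\Proof}[1]{\medskip\noindent{\bf #1.}\ }
\newcounter{mysec}
\newcommand{\mysection}[1]{\vskip 0.25in\refstepcounter{mysec}%
\centerline{\large\bf \S\arabic{mysec}.\ #1}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Sharp constants for the distribution in residue classes}\\[3pt]
{\Large\bf of dense sets with few repeated differences}\\[10pt]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Kolountzakis bounded the variance, over the residue classes mod $m$, of a $B_2$
subset of $\{1,\ldots,N\}$ with $N^{1/2}-\ell$ elements. The best constant in his
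bound so far is due to Voskresenskii, whose theorem also covers sets in which each
nonzero difference occurs at most $g$ times. We lower this constant for every
modulus $2\le m=o(N^{1/2})$ and every $\ell=O(N^{1/4}m^{1/2})$. For instance, if
$\ell\le0$ and $m\to\infty$, then $4\sqrt2/3=1.885\ldots$ is replaced by a number
at most $\pi/\sqrt8=1.110\ldots$. The new constant is the value of an extremal
problem for pairs of kernels. For every $m$ and every $\ell\ge0$ in this range we
prove that it is the best constant valid uniformly in $g$. In that generality the
exponents of Kolountzakis are therefore also optimal. Finally, we extend his theorem
to a maximal inequality for short arithmetic progressions.
\end{abstract}

\mysection{Introduction and results}

\noindent
Let $\cA\subseteq\{1,\ldots,N\}$ have $k$ elements, and let $r(d)$ count the pairs
$(a,a')\in\cA^2$ with $a-a'=d$. One calls $\cA$ a {\em $g$-Golomb ruler} if
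$r(d)\le g$ for every $d\ne0$. The case $g=1$ is that of $B_2$, or Sidon, sets.
These have at most $N^{1/2}+O(N^{1/4})$ elements \cite{ET}, and the main term is
attained \cite{BC}.

We study how evenly a set of nearly this size is shared among the residue classes
mod $m$. Write $a(x)$ for the number of its elements congruent to $x$, and put
\[
V=\Big\|a(x)-\frac km\Big\|_2^2=\sum_{x\in\ZZ_m}\Big(a(x)-\frac km\Big)^2 .
\]
A sample of our results is that a $B_2$ set with $k\ge N^{1/2}$ satisfies
\begin{equation}\label{sample}
V\le\Big(\frac{\pi}{\sqrt8}+o(1)\Big)\frac{N^{3/4}}{m^{1/2}}
\qquad\text{if $m\to\infty$ and $m=o(N^{1/2})$.}
\end{equation}

Uniform distribution for fixed $m$ was established by Lindstr\"om \cite{L}.
Kolountzakis \cite{K} proved that a $B_2$ set with $k\ge N^{1/2}-\ell$, where
$\ell\ge0$ and $m$ are both $o(N^{1/2})$, satisfies
\begin{equation}\label{kol}
V\le C\Big(\frac{N^{3/4}}{m^{1/2}}+\frac{\ell N^{1/2}}{m}\Big).
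\end{equation}
Recently Voskresenskii \cite[Theorem 2]{V}, answering a question of Carter,
O'Bryant and Tao \cite{COT}, gave an explicit inequality for all $g$-Golomb rulers.
To state its asymptotic form, suppose that $m=o(k)$ and that
\begin{equation}\label{hyp}
gN\le k^2+(b+o(1))\,k^{3/2}m^{1/2}
\end{equation}
for a real constant $b$. For $B_2$ sets this says that
$k\ge N^{1/2}-(b/2+o(1))N^{1/4}m^{1/2}$. His inequality then gives
\begin{equation}\label{vos}
V\le\Big(b+\frac{4\sqrt2}{3}+o(1)\Big)\frac{k^{3/2}}{m^{1/2}} .
\end{equation}

The proofs of \eqref{kol} and \eqref{vos} count only the differences divisible by
$m$. Roughly speaking, \eqref{vos} could be an equality only if every residue class
of $\cA$ were crowded at both ends of the interval. Such crowding produces too many
small differences that are {\em not} divisible by $m$. We therefore weight the two
kinds of differences by two different kernels. Crowding at the ends was exploited in
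bounds for $k$ by Balogh, F\"uredi and Roy \cite{BFR}, and several kernels are combined
for that purpose in \cite{HZ,COT}. The differences not divisible by $m$ also appear in
\cite[Theorem 3]{V}, where they are shown not to improve the smoothing bound for $k$.

Our constant is defined as follows. For a real function $F$ let
$R_F(t)=\int F(y)F(y+t)\,dy$, with a sum in place of the integral if $F$ is defined
on $\ZZ$. Let $\cF$ be the class of functions $\phi\ge-1$ of bounded variation with
compact support in $[0,\infty)$. These describe the excess density near an endpoint.
For an even measure $\nu\ge0$, with total mass $\|\nu\|$, put
\[
E_\phi(t)=|t|+2\int_0^{|t|}\phi-2R_\phi(t),\qquad
B(\nu)=\sup_{\phi\in\cF}\int E_\phi\,d\nu .
\]
Let $0\le\sigma\le1/2$. An even continuous function $w\ge0$ and an even measure
$u\ge0$, both with finite mass and finite first absolute moment, form an
{\em admissible pair} if $w$ and $w-\sigma u$ are positive definite (that is, have
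nonnegative Fourier transforms) and $w-\sigma u$ has integral $1$. Define
\begin{equation}\label{Phi}
\Phi(\sigma,b)=\inf\big\{\,b\|\nu\|+B(\nu)+w(0)\ :\ (w,u)\text{ admissible},\
\nu=w+(1-\sigma)u\,\big\}.
\end{equation}
In Theorems \ref{th:main} and \ref{th:sharp}, either $m\ge2$ is fixed and
$\sigma=1/m$, or $m\to\infty$ and $\sigma=0$. The number $g$ may vary with $N$.
Our main result is the following pair of theorems.

\begin{theorem}\label{th:main}
Every sequence of $g$-Golomb rulers with $m=o(k)$ which satisfies \eqref{hyp} has
\[
\limsup\frac{V}{k^{3/2}m^{-1/2}}\le\Phi(\sigma,b).
\]
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $b\ge0$ and $m\le N^{1-c}$, with $c>0$ fixed. For a suitable $g=g(N)$ there are
$g$-Golomb rulers $\cA\subseteq\{1,\ldots,N\}$ with $m=o(k)$ which satisfy
\eqref{hyp} and
\[
V=(\Phi(\sigma,b)+o(1))\,k^{3/2}m^{-1/2}\qquad(N\to\infty).
\]
If $m\le N^{1/3-c}$, they can be chosen so that also $(a(0)-k/m)^2\sim(1-1/m)V$.
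\end{theorem}

To estimate $\Phi$, let $\gamma$ be the infimum of $\omega(0)+\int|t|\omega(t)\,dt$
over all continuous positive definite probability densities $\omega$ on $\RR$.
(This problem appears in Fourier dual form in \cite{S}, and we claim no novelty for
the numerical bounds on $\gamma$.)

\begin{theorem}\label{th:size}
Let $0\le\sigma\le1/2$.
\begin{enumerate}
\item[(i)] For every real $b$ we have $\Phi(\sigma,b)<b+4\sqrt2/3$. Moreover
$\Phi(1/2,0)<1.88$.
\item[(ii)] For $b\ge0$ we have
\[
b+\gamma\le\Phi(\sigma,b)\le b+\gamma+\sqrt\sigma+\tfrac32\big(b+2\sqrt\sigma\big)^{1/2}.
\]
In particular $\Phi(0,0)=\gamma$.
\item[(iii)] $1.095<\gamma\le\pi/\sqrt8<1.111$.
\end{enumerate}
\end{theorem}

Our last theorem strengthens \eqref{kol} in another direction. Let $a(x;I)$ count
the elements of $\cA\cap I$ congruent to $x$ mod $m$.

\begin{theorem}\label{th:local}
Let $\cA$ be a $B_2$ set, $\ell=\max(0,N^{1/2}-k)$, $1\le m\le N^{1/2}$ and
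$0<Y\le N$. Then
\[
\sum_{x\in\ZZ_m}\max_I\Big(a(x;I)-\frac{k|I|}{mN}\Big)^2\le
CN^{1/2}+C\,\frac YN\Big(\frac{N^{3/4}}{m^{1/2}}+\frac{\ell N^{1/2}}m\Big),
\]
where $I$ runs over the closed subintervals of $[0,N]$ of length at most $Y$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item
Theorems \ref{th:main} and \ref{th:size} improve \eqref{vos} for all $m\ge2$, $b$
and $g$, and they imply \eqref{sample}. In the situation of \eqref{sample}, the
coefficient of $N^{3/8}m^{-1/4}$ in the bound for $\|a(x)-k/m\|_2$ drops from
$1.373\ldots$ to less than $1.054$. For $m=2$ the gain we compute is small. If
$k\ge N^{1/2}$ and $N$ is large, a $B_2$ set has $(a(0)-a(1))^2\le2.659\,N^{3/4}$,
where \cite{V} has $8/3$.
\item
Since $\sum_x(a(x)-k/m)=0$, one always has $\|a(x)-k/m\|_\infty^2\le(1-1/m)V$. The
last part of Theorem \ref{th:sharp} shows that the resulting bound for a single class
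is sharp as well.
\item
The examples in Theorem \ref{th:sharp} have large $g$. For $B_2$ sets we have
neither lowered the exponents in \eqref{kol} nor shown that $\Phi$ is attained. What
Theorem \ref{th:sharp} shows is that any further improvement, even in the constant,
needs an argument which is not uniform in $g$.
\item
The case $Y=N$ of Theorem \ref{th:local} contains \eqref{kol}. For $\ell=O(N^{1/4})$
the theorem counts the elements of $\cA$ in a progression of difference $m$ and
diameter $Y$ with error $O(N^{1/4}+(Y/N)^{1/2}N^{3/8}m^{-1/4})$. For $m=1$ this is due
to Cilleruelo \cite{Ci}. For general progressions Ding \cite{D}, using \cite{OP},
obtained the error $O(N^{3/8}\log N)$.
\end{enumerate}
Throughout, $C$ is an absolute constant and $L=\log N$. Constants implied by $O$ and
$\ll$ may depend on the parameters and functions that have been fixed.

\mysection{Proofs}

\noindent
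We begin with four lemmas. The first two are used for Theorem \ref{th:main} and the
other two for Theorem \ref{th:sharp}.

\begin{lemma}\label{lm:ends}
Fix $K>0$ and an even measure $\nu\ge0$ with $\int(1+|t|)\,d\nu<\infty$. Let $F\ge0$
be a step function supported in $[0,S]$ with $\|F-\one_{[0,S]}\|_2\le K$. Then, as
$S\to\infty$, uniformly in $F$,
\[
\int R_F\,d\nu\ge\Big(2\int F-S\Big)\|\nu\|-B(\nu)-o(1).
\]
\end{lemma}

\Proof{Proof}
Put $\phi=F-\one_{[0,S]}$. Expanding $R_F$ gives, for $t\ge0$,
\begin{equation}\label{expand}
R_F(t)\ge2\int F-S-t-\int_0^t\phi-\int_{S-t}^S\phi+R_\phi(t),
\end{equation}
with equality for $t\le S$. (For $t>S$ the two sides are $0$ and $S-t$.) We separate
the two ends by the usual quadratic partition of unity. The functions
\[
\phi_1(y)=\phi(y)\cos\frac{\pi y}{2S},\qquad\phi_2(y)=\phi(S-y)\cos\frac{\pi y}{2S}
\]
belong to $\cF$, and $R_{\phi_1}(t)+R_{\phi_2}(t)=R_\phi(t)\cos(\pi t/2S)$. By the
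Cauchy--Schwarz inequality, the right side of \eqref{expand} is therefore
\[
2\int F-S-\tfrac12\big(E_{\phi_1}(t)+E_{\phi_2}(t)\big)
+O\big((1+\sqrt t\,)\min(1,t^2/S^2)\big).
\]
Now integrate against $\nu$ and use dominated convergence. \Qed

\begin{lemma}\label{lm:mean}
Fix an even positive definite signed measure $\omega$ of integral $1$ with
$\int(1+|t|)\,d|\omega|<\infty$. If $Z\in L^2$ is real and supported in $[0,S]$, then
\[
\int R_Z\,d\omega\ge\frac1S\Big(\int Z\Big)^2-O\big(S^{-1/2}\|Z\|_2^2\big).
\]
\end{lemma}

\Proof{Proof}
Let $\chi=\one_{[0,S]}$ and $z=S^{-1}\int Z$, so that $|z|\le S^{-1/2}\|Z\|_2$. We have
$\|\omega*\chi-\chi\|_2\le\int\sqrt{2|t|}\,d|\omega|=O(1)$. Since
$\int R_{Z-z\chi}\,d\omega\ge0$, it follows that
\[
\int R_Z\,d\omega\ge2z\int Z\,(\omega*\chi)-z^2\int\chi\,(\omega*\chi)
=z^2S+O\big(|z|\,\|Z\|_2+z^2S^{1/2}\big).
\]
This is the claim. \Qed

The next lemma passes from \eqref{Phi} to its dual problem, as is customary with
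linear programming bounds.

\begin{lemma}\label{lm:dual}
Let $b>0$ and $0<v<\Phi(\sigma,b)$. There are $\varepsilon>0$, $\phi\in\cF$ and real
even $h_0,h_1\in C_c^\infty(\RR)$ such that, with $q_i=2h_i+h_i*h_i$, both functions
\begin{equation}\label{primal}
\sigma q_0+(1-\sigma)q_1+v-E_\phi
\qquad\text{and}\qquad
\sigma q_0-\sigma q_1-\frac{\sigma v}{1-\sigma}-E_\phi
\end{equation}
are at most $b-\varepsilon(1+|t|)$ for all $t$.
\end{lemma}

\Proof{Proof}
Let $X$ be the space of real even continuous functions which are $o(|t|)$ at infinity,
with norm $\sup|f(t)|/(1+|t|)$. Its dual consists of the even signed measures $\mu$
with $\int(1+|t|)\,d|\mu|<\infty$. Let $\mathcal E$ be the closure in $X$ of the set of
functions $e_\phi=|t|-E_\phi$, $\phi\in\cF$.

We claim that $\mathcal E$ is convex. Given $\phi_1,\phi_2\in\cF$ supported in $[0,K]$,
put $\phi=(\phi_1+\phi_2)/2$, $\psi=(\phi_1-\phi_2)/2$ and
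\[
\phi^{(n)}(y)=\phi(y)+n^{-1/2}\sum_{j=1}^n\psi(y-4^jK).
\]
This function is in $\cF$ for large $n$. The nonzero differences of the numbers
$0,4K,\ldots,4^nK$ are distinct multiples of $4K$, so
$R_{\phi^{(n)}}=R_\phi+R_\psi+O(n^{-1/2})$ uniformly. Also
$\int_0^{|t|}(\phi^{(n)}-\phi)=O(n^{-1/2}|t|)$. Hence $e_{\phi^{(n)}}$ tends in $X$ to
$e_\phi+2R_\psi=(e_{\phi_1}+e_{\phi_2})/2$, which proves the claim.

Let $\mathcal Q$ be the convex set of real even Schwartz functions $q$ with
$\widehat q>-1$. Such a $q$ equals $2h+h*h$, where $h$ is the Schwartz function with
$\widehat h=(1+\widehat q\,)^{1/2}-1$. So it is a uniform limit of functions of the same
form with even $h\in C_c^\infty$. Consider the convex subset of $X^2$
\[
\mathcal C=\Big\{\Big(e+\sigma q_0+(1-\sigma)q_1+v,\ \
e+\sigma q_0-\sigma q_1-\frac{\sigma v}{1-\sigma}\Big):\
e\in\mathcal E,\ q_0,q_1\in\mathcal Q\Big\},
\]
and the open convex set $\mathcal U$ of pairs $(f_1,f_2)$ with
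$f_1,f_2\le b+|t|-\varepsilon(1+|t|)$ for some $\varepsilon>0$. As $\mathcal U$ is open,
it suffices to show that $\mathcal C$ meets $\mathcal U$.

Suppose it does not. By the Hahn--Banach theorem there is a nonzero functional on $X^2$
whose supremum on $\mathcal U$ is at most its infimum on $\mathcal C$. Write it as a
pair of measures $(w,(1-\sigma)u)$, and put $\nu=w+(1-\sigma)u$ and
$\omega=w-\sigma u$. Subtracting nonnegative functions preserves $\mathcal U$, so
$w,u\ge0$. Taking $f_1=f_2=(1-1/n)\min(b+|t|,n)$ shows that the supremum on
$\mathcal U$ is $\int(b+|t|)\,d\nu$. Consequently
\begin{equation}\label{sep}
b\|\nu\|+B(\nu)\le\sigma\int q_0\,d\nu+(1-\sigma)\int q_1\,d\omega+v\,\omega(\RR)
\qquad(q_0,q_1\in\mathcal Q).
\end{equation}
If $\int q\,d\mu=\int\widehat q\,\widehat\mu$ is bounded below on $\mathcal Q$, for a
finite even signed measure $\mu$, then $\widehat\mu\ge0$ and the infimum is
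$-\int\widehat\mu$. This applies to $\sigma\nu$ and to $(1-\sigma)\omega$, whose sum is
$w$. Thus $\widehat\omega\ge0$, and $\widehat w$ is nonnegative and integrable. So $w$
is a continuous function with $w(0)=\int\widehat w$, and \eqref{sep} gives
\[
b\|\nu\|+B(\nu)+w(0)\le v\,\omega(\RR).
\]
The left side is positive, so $\omega(\RR)>0$. Dividing by $\omega(\RR)$ we obtain an
admissible pair which shows that $\Phi(\sigma,b)\le v$, a contradiction. \Qed

We shall use two standard estimates for independent real random variables of mean zero
bounded by $1$. A linear form with coefficient vector $y$ exceeds $L\|y\|_2$ in absolute
value with probability at most $2e^{-L^2/C}$ (Hoeffding). The same bound holds for the
probability that a quadratic form differs from its mean by more than $L^2$ times the
Hilbert--Schmidt norm of its matrix (Hanson--Wright, see \cite{RV}). Any $N^{O(1)}$
such events can therefore be avoided simultaneously.

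The correlations of a random sequence have size $N^{1/2}$, which is just too large for
our purpose when $m$ is small. The next lemma cancels those at small shifts.

\begin{lemma}\label{lm:noise}
Fix $0<\rho<1$. Let $J\subseteq\{1,\ldots,N\}$ be an interval with $|J|\sim N$, and let
$\mathcal V$ be a set of at most $N^2$ real vectors in $\ell^2(\ZZ)$. For large $N$
there is a real function $\xi$ supported on $J$ such that
\begin{enumerate}
\item[(a)] for each $n\in J$, $\xi(n)$ is within $N^{-1/10}$ of $-\rho$ or of $1-\rho$;
\item[(b)] $R_\xi(0)\sim\rho(1-\rho)N$, and $|R_\xi(d)|\le(N^{1/2}+|d|)/L$ for $d\ne0$;
\item[(c)] $|\langle\xi,y\rangle|\le2L\|y\|_2$ for all $y\in\mathcal V$.
\end{enumerate}
\end{lemma}

\Proof{Proof}
Let $D=\lceil N^{1/2}L^4\rceil$ and $K=2(ND)^{1/2}L^2$. Take independent variables
$\xi_0(n)\in\{-\rho,1-\rho\}$, $n\in J$, of mean zero. Fix an outcome for which
$|\langle\xi_0,y\rangle|\le L\|y\|_2$ for $y\in\mathcal V$, every $R_{\xi_0}(d)$ is
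within $N^{1/2}L^2$ of its mean, and
\[
\Pi(s)=\sum_{0<|d|\le D}R_{\xi_0}(d)\cos2\pi ds
\]
satisfies $|\Pi(s)|\le(2ND)^{1/2}L^2$ for $s\in N^{-3}\ZZ$. Since $\Pi'=O(ND^2)$, we have
$|\Pi|\le K$ everywhere.

Let $J'$ be $J$ without its last $D$ points. By the Fej\'er--Riesz theorem there is a
real $\zeta$ on $\{0,\ldots,D\}$ with $|\widehat\zeta|^2=(K-\Pi)/|J'|$. For large $N$ we
have $\|\widehat\zeta\|_\infty\le N^{-1/9}$. Put $z=\zeta*\tau$, where $\tau$ consists of
independent random signs on $J'$. The mean of $R_z(d)$ is $K$ for $d=0$, is
$-R_{\xi_0}(d)$ for $0<|d|\le D$, and is zero otherwise. The matrix of this quadratic
form has Hilbert--Schmidt norm at most $N^{1/2}\|R_\zeta\|_2\le N^{1/2-2/9}$. So we can
fix $\tau$ such that every $R_z(d)$ is within $N^{1/2-2/9}L^2$ of its mean, and
\[
|\langle z,y\rangle|\le LN^{-1/9}\|y\|_2
\]
whenever $y$ is in $\mathcal V$, is a coordinate vector, or is a translate of $\xi_0$.

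Then $\xi=\xi_0+z$ satisfies (a), (c) and the first part of (b). For $0<|d|\le D$ we
have $R_\xi(d)=O(LN^{1/2-1/9})$, and for $|d|>D$ we have
$|R_\xi(d)|\le2N^{1/2}L^2\le|d|/L$. \Qed

\Proof{Proof of Theorem \ref{th:main}}
Fix $\varepsilon>0$ and an admissible pair $(w,u)$ with $B(\nu)<\infty$, where
$\nu=w+(1-\sigma)u$. Put $\omega=w-\sigma u$ and
\[
T=(k/m)^{1/2},\qquad H=N/T,\qquad G=TgN/k^2 .
\]
Then $T\to\infty$, and $G\le T+b+o(1)$ by \eqref{hyp}. As $H/m\ge T$, we may choose
$\delta\to\varepsilon$ so that $\delta H$ is a multiple of $m$. Following Erd\H os and
Tur\'an, we smooth the set:
\[
F_x=\frac1{T\delta}\sum_{a\in\cA,\ a\equiv x}\one_{[a/H,\;a/H+\delta)},\qquad
F=\frac1m\sum_{x\in\ZZ_m}F_x .
\]
These functions are supported in $[0,S]$, where $S=T+\delta$. Moreover $\int F=T$ and
$\int(F_x-F)=(a(x)-k/m)/T$.

Let $\Lambda(t)=\delta^{-1}(1-|t|/\delta)_+$. By the choice of $\delta$, the sum of
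$\Lambda(t-d/H)$ over the integers $d$ in any one class mod $m$ is exactly $H/m$.
Since $gH/(km)=G$, we obtain
\begin{align*}
P(t)&:=\frac1k\sum_{m\mid d}r(d)\Lambda(t-d/H)\le G+\Lambda(t),\\
Q(t)&:=\frac1{(m-1)k}\sum_{m\nmid d}r(d)\Lambda(t-d/H)\le G .
\end{align*}
Expanding the correlations gives
\[
P=\frac1m\sum_xR_{F_x},\qquad R_F=\frac1mP+\Big(1-\frac1m\Big)Q,\qquad
D:=\frac1m\sum_xR_{F_x-F}=P-R_F .
\]
In particular $R_F-\sigma P\le(1-\sigma)G+(1/m-\sigma)\Lambda$, and the last term tends
to zero uniformly. Also $\int\Lambda w\le w(0)$, because $w$ is positive definite. Hence
\begin{equation}\label{upper}
\int R_F\,d\nu+\int D\,d\omega=\int Pw+\int(R_F-\sigma P)\,du\le G\|\nu\|+w(0)+o(1).
\end{equation}

To bound the left side from below, observe that
\[
\|F-\one_{[0,S]}\|_2^2+D(0)=P(0)-T+\delta\le G-T+\delta^{-1}+\delta\le O(1).
\]
Lemma \ref{lm:ends}, and Lemma \ref{lm:mean} applied to each $F_x-F$, now give
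\[
\int R_F\,d\nu\ge(T-\delta)\|\nu\|-B(\nu)-o(1),\qquad
\int D\,d\omega\ge\frac{V}{kS}-o(1).
\]
Inserting these in \eqref{upper} we find
\[
\frac V{kS}\le(b+\varepsilon)\|\nu\|+B(\nu)+w(0)+o(1).
\]
Here $kS\sim k^{3/2}m^{-1/2}$. Let $\varepsilon\to0$ and take the infimum over $(w,u)$.
\Qed

\Proof{Proof of Theorem \ref{th:size}}
We start with (iii). By dilation, $\gamma$ is also the infimum of
$2(\omega(0)\int|t|\omega)^{1/2}$. For $h(t)=\frac12\cos t$ on $[-\pi/2,\pi/2]$, the
density $\omega=R_h$ has $\omega(0)=\pi/8$ and $\int|t|\omega=\pi/4$. So
$\gamma\le\pi/\sqrt8$.

For the lower bound let $\varphi(t)=\frac{37}6e^{-6|t|}$, let
$\Sigma(t)=\sum_{j\in\ZZ}(-1)^j\varphi(t-j\pi)$, and let $\Delta(t)$ be the distance from
$t$ to $2\pi\ZZ$. The Fourier series
\[
\Sigma(t)+\Delta(t)=\frac\pi2+\frac2\pi\sum_{n\ge1\text{ odd}}
\Big(\frac{74}{36+n^2}-\frac2{n^2}\Big)\cos nt
\]
has nonnegative coefficients, so $\int(\Sigma+\Delta)\omega\ge\pi/2$. We claim that
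$\Sigma+\Delta\le\varphi+|t|$. For $|t|\le3\pi/2$ we have $\Sigma\le\varphi$, because the
terms with $j>0$, and those with $j<0$, form alternating series of decreasing size with
negative first term. For $|t|>3\pi/2$ periodicity then gives
$\Sigma(t)\le\varphi(\Delta(t))$. If $\Delta\le\pi/2$, convexity gives
$\varphi(\Delta)+\Delta\le2\pi-\Delta\le|t|$. Otherwise
$\varphi(\Delta)+\Delta<1+\pi<|t|$. This proves the claim, and so
$\frac{37}{18}\omega(0)+\int|t|\omega\ge\pi/2$. Applying this to all dilates of $\omega$
we get $\gamma\ge\frac\pi2(18/37)^{1/2}>1.095$.

The lower bound in (ii) is immediate. An admissible pair has $\nu\ge w$ and
$\int w\ge1$, while the choice $\phi=0$ gives $B(\nu)\ge\int|t|w$.

For the upper bounds we need an identity. In the rest of this proof norms are those of
$L^2(0,\infty)$, and $f=\one_{[0,\infty)}+\phi$. Let $h$ be a bounded probability density
on $[0,\infty)$ with finite mean, and let $\bar h(t)=\int_t^\infty h$. Integrating the
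three terms of $E_\phi$ against $R_h$ gives $2\int_0^\infty\bar h(1-\bar h)$,
$4\int_0^\infty\bar h\,(h*\phi)$ and $-2\|h*\phi\|^2$. Since $h*\phi-\bar h=h*f-1$ on
$(0,\infty)$, we get
\begin{equation}\label{square}
\int E_\phi R_h=2\int t\,h(t)\,dt-2\|h*f-1\|^2 .
\end{equation}
Now let $\omega$ be a continuous positive definite probability density with finite first
moment, and let $\lambda,K>0$. Put $h_\lambda(t)=\lambda e^{-\lambda t}$ for $t\ge0$, and
$z=h_\lambda*f-1$. The pair $u=KR_{h_\lambda}$, $w=\omega+\sigma u$ is admissible, with
$\nu=\omega+u$. By \eqref{square},
\begin{equation}\label{two}
\Phi(\sigma,b)\le b+\omega(0)+K\Big(b+\frac2\lambda+\frac{\sigma\lambda}2\Big)
+\sup_{\phi\in\cF}\Big(\int E_\phi\,\omega-2K\|z\|^2\Big).
\end{equation}

To prove (i), take $\omega=R_h$, where $h(t)=(\sqrt2-t)_+$ for $t\ge0$ is a dilate of the
ramp used in \cite{V}. Then $\omega(0)=2\int th=2\sqrt2/3$. Put $z_1=h*f-1$ and
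\[
\alpha=\int_0^\infty h(t)e^{-\lambda t}\,dt
=\frac{\sqrt2}\lambda-\frac{1-e^{-\sqrt2\lambda}}{\lambda^2}.
\]
The Laplace transform of $h_\lambda$ at $\lambda$ is $1/2$. Therefore, whatever $\phi$ is,
\[
\int_0^\infty(2\alpha z-z_1)e^{-\lambda t}\,dt=\frac{1-2\alpha}\lambda .
\]
By Cauchy--Schwarz, the square of the left side is at most
$(2\lambda)^{-1}(1+4\alpha^2/K)(\|z_1\|^2+K\|z\|^2)$. Together with \eqref{square} and
\eqref{two} this gives
\[
\Phi(\sigma,b)\le b+\frac{4\sqrt2}3+K\Big[\,b+\frac2\lambda+\frac{\sigma\lambda}2
-\frac{4(1-2\alpha)^2}{\lambda(K+4\alpha^2)}\Big].
\]
At $K=0$ the bracket is $(\sigma-1+o(1))\lambda/2$ as $\lambda\to\infty$. So it is
negative for some large $\lambda$ and small $K>0$. For $\sigma=1/2$ and $b=0$ take
$\lambda=20$ and $K=1/200$. Then $\alpha=0.06821\ldots$, the bracket is less than $-1.2$,
and $\Phi(1/2,0)<1.8857-0.006<1.88$.

To finish (ii), take $\omega$ with $\omega(0)=\int|t|\omega=\gamma'/2$, where
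$\gamma'\le1.12$ is as close to $\gamma$ as we wish. Let $W(t)=\int_t^\infty\omega$. Since
$\int R_\phi\,\omega\ge0$, we have $\int E_\phi\,\omega\le\gamma'/2+4\int_0^\infty W\phi$.
Also $\phi=z+z'/\lambda$ almost everywhere on $(0,\infty)$, $z(0)=-1$ and $W(0)=1/2$.
Integration by parts gives
\[
4\int_0^\infty W\phi-2K\|z\|^2
=\frac2\lambda+4\int_0^\infty\Big(W+\frac\omega\lambda\Big)z-2K\|z\|^2
\le\frac2\lambda+\frac2K\Big\|W+\frac\omega\lambda\Big\|^2 .
\]
For $\lambda\ge\sqrt8$ the bounds $W\le1/2$ and $\omega\le\omega(0)$ yield
\[
\Big\|W+\frac\omega\lambda\Big\|^2\le\frac{\gamma'}8+\frac1{4\lambda}
+\frac{\gamma'}{4\lambda^2}\le\frac9{32}.
\]
Substitute in \eqref{two} and optimize $K$ to get
\[
\Phi(\sigma,b)\le b+\gamma'+\frac2\lambda
+\frac32\Big(b+\frac2\lambda+\frac{\sigma\lambda}2\Big)^{1/2}.
\]
Finally take $\lambda=2/\sqrt\sigma$, or let $\lambda\to\infty$ if $\sigma=0$. \Qed

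\Proof{Proof of Theorem \ref{th:sharp}}
Fix for the moment $b>0$ and $0<v<\Phi(\sigma,b)$. We shall find $\rho>0$ and, for all
large $N$, a set with
\begin{equation}\label{goal}
k\sim\rho N,\qquad N\max_{d\ne0}r(d)\le k^2+bk^{3/2}m^{1/2},\qquad
V\ge(v-o(1))k^{3/2}m^{-1/2}.
\end{equation}
Take $\varepsilon,\phi,h_i,q_i$ from Lemma \ref{lm:dual}, with $\phi,h_0,h_1$ supported in
$[-K,K]$. Fix $0<\rho<1/2$ so small that $\rho(1+\phi)\le1$ and
$\rho(\|q_0\|_\infty+\|q_1\|_\infty)\le\varepsilon/4$. Put
\[
T=(\rho N/m)^{1/2},\qquad H=N/T,\qquad J=\ZZ\cap[3KH,\,N-3KH].
\]
Then $H\ge N^{1/2}$ and $\rho Nm/H=\rho^2H$. Both $1/T$ and $m/H$ are $O(N^{-c/2})$.

\smallskip
{\em The mean density.}
Let $\kappa(d)=m-1$ if $m\mid d$, and $\kappa(d)=-1$ otherwise. For signs
$s_j=s_{m-j}=\pm1$ put
\[
\psi(n)=(m-1)^{-1/2}\sum_{j=1}^{m-1}s_je^{2\pi ijn/m}.
\]
This function is real and has mean zero, and the mean of $\psi(n)\psi(n+d)$ over a period
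is $\kappa(d)/(m-1)$. If $m\le N^{1/3-c}$, take all $s_j=1$. Otherwise use Hoeffding's
inequality to choose signs with $\|\psi\|_\infty\le2L$. In both cases
$T^{-1/2}\|\psi\|_\infty$ is bounded by a negative power of $N$. For $1\le n\le N$ define
\[
f_0(n)=1+\phi\Big(\frac nH\Big)+\phi\Big(\frac{N-n}H\Big),\qquad
f(n)=\rho f_0(n)+\rho\,(v/T)^{1/2}\,\psi(n)\one_J(n),
\]
and let $f_0=f=0$ elsewhere.

In what follows $0<d<N$ and $t=d/H$, and all estimates are uniform in $d$. The expansion
used in \eqref{expand}, with Riemann sums in place of integrals, gives
\[
R_{f_0}(d)=2\sum f_0-N-HE_\phi(t)+o(H+d).
\]
(The two ends interact only when $d>N/2$, and then contribute $O(H)=o(d)$.) The function
$f_0$ has total variation $O(1)$ and the partial sums of $\psi$ are $O(m)$, so the cross
correlations of $f_0$ and $\psi\one_J$ are $O(m)$. Lastly
$R_{\psi\one_J}(d)=(|J|-d)_+\,\kappa(d)/(m-1)+O(m)$. Hence
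\begin{equation}\label{Rf}
R_f(d)=2\rho\sum f-\rho^2N+\rho^2H\Big(\frac{v\kappa(d)}{m-1}-E_\phi(t)\Big)+o(H+d).
\end{equation}

\smallskip
{\em The fluctuations.}
Define even functions on $\ZZ$ by
\[
h(n)=\frac1H\Big(h_0\Big(\frac nH\Big)+\kappa(n)h_1\Big(\frac nH\Big)\Big),\qquad
\Gamma=\one_{\{0\}}+h .
\]
Then $\|h\|_1=O(1)$ and $\|h\|_2^2=O(m/H)$. Over a period in $n$, the mean of $\kappa(n)$
is $0$ and that of $\kappa(n)\kappa(n+d)$ is $\kappa(d)$, while $h_i(n/H)$ varies by
$O(m/H)$. Summing one period at a time, we get
\begin{equation}\label{RG}
R_\Gamma(d)=\frac mH\Big(\frac{q_0(t)+\kappa(d)q_1(t)}m+O\Big(\frac mH\Big)\Big).
\end{equation}
Apply Lemma \ref{lm:noise}, with $\mathcal V$ consisting of the translates of $h$ by
$1,\ldots,N$ and of the vectors $\Gamma*y$, where $y$ is the restriction to
$\{1,\ldots,N\}$ of one of the functions $1$, $\psi$, $f(\cdot\pm d)-\rho$. Put
\[
\theta=L^{-4},\qquad\eta=(1-\theta)\,\Gamma*\xi,\qquad p=f+\eta .
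\]
By (c) we have $\langle\eta,y\rangle=O(L\|y\|_2)$ for all these $y$, and
$\|h*\xi\|_\infty=o(\theta)$. By (a), each value of $p$ on $J$ is therefore within
$o(\theta)$ of $\theta\rho$ or of $1-\theta(1-\rho)$. Off $J$, either $p=\rho f_0$, or
$f_0=1$ and $p=\rho+o(1)$. So $p$ is supported in $\{1,\ldots,N\}$, and
\begin{equation}\label{var}
0\le p\le1,\qquad\sum p\sim\rho N,\qquad\sum p(1-p)\ll\theta N+H .
\end{equation}

The restriction of $f(\cdot\pm d)-\rho$ has norm $O((H+d)^{1/2})$. Thus the cross terms in
$R_p(d)$ add up to $2\rho\sum\eta+o(H+d)$. Next, $R_\eta=(1-\theta)^2R_\Gamma*R_\xi$, where
$\|R_\Gamma\|_1=O(1)$ and $R_\Gamma$ is supported in $[-2KH,2KH]$. By (b),
\[
R_\eta(d)=(1+o(1))\rho(1-\rho)N\,R_\Gamma(d)+o(H+d).
\]
Combining this with \eqref{Rf} and \eqref{RG} we obtain
\[
R_p(d)=2\rho\sum p-\rho^2N+\rho^2H\Big[(1-\rho)\frac{q_0(t)+\kappa(d)q_1(t)}m
+\frac{v\kappa(d)}{m-1}-E_\phi(t)+o(1+t)\Big].
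\]
Up to an error of at most $\varepsilon/4+o(1+t)$, the bracket is the first function in
\eqref{primal} when $m\mid d$, and the second when $m\nmid d$. For large $N$ it is
therefore at most $b-\varepsilon/2$.

\smallskip
{\em The set.}
Put each $n$ in $\cA$ independently with probability $p(n)$. Then $r(d)$ has mean
$R_p(d)$. Splitting the pairs $(n,n+d)$ by the parity of $\lfloor n/d\rfloor$ writes
$r(d)$ as two sums of independent indicators. By \eqref{var} and the inequality
$pp'(1-pp')\le p(1-p)+p'(1-p')$, each sum has variance $O(\theta N+H)$. By Bernstein's
inequality, with probability tending to $1$, the size $k$ and all the $r(d)$ differ from
their means by $O(L(\theta N+H)^{1/2})=o(H)$. Then $k\sim\rho N$ and
\[
r(d)\le2\rho k-\rho^2N+(b-\varepsilon/3)\rho^2H\le\frac{k^2}N+(b-\varepsilon/3)\rho^2H .
\]
Since $\rho^2HN\sim k^{3/2}m^{1/2}$, this is the second part of \eqref{goal}. By
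Hoeffding's inequality we also have, with probability tending to $1$,
\[
\sum_{x\in\ZZ_m}\psi(x)\Big(a(x)-\frac km\Big)=\sum_{n\in\cA}\psi(n)
=\rho(v/T)^{1/2}|J|+O(m+LN^{1/2})\sim(v/T)^{1/2}k .
\]
As $\sum_x\psi(x)^2=m$, the Cauchy--Schwarz inequality gives the last part of
\eqref{goal}. When all $s_j=1$ the left side equals $m(m-1)^{-1/2}(a(0)-k/m)$, and so
\[
(a(0)-k/m)^2\sim(1-1/m)\,v\,k^{3/2}m^{-1/2}.
\]

Now let $b\ge0$ be as in the theorem. The function $\Phi$ is nondecreasing in $b$, and
$1<\Phi(\sigma,b)<\infty$ by Theorem \ref{th:size}. Apply the construction with $b+1/j$ in
place of $b$ and $v=\Phi(\sigma,b)-1/j$. Let $j\to\infty$ so slowly with $N$ that the
error terms still tend to zero and $k\ge N^{1-c/2}$. The resulting sets have $m=o(k)$ and
satisfy \eqref{hyp} with $g=\max_{d\ne0}r(d)$. The matching upper bound for $V$ is
Theorem \ref{th:main}. \Qed

\Proof{Proof of Theorem \ref{th:local}}
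All implied constants in this proof are absolute. Put
\[
\Delta=m^{1/2}N^{3/4}+\ell N^{1/2}\le2N,\qquad M=m\lceil N^{3/2}/\Delta\rceil,\qquad
\mu=\frac{kM}{mN}.
\]
Then $M\asymp mN^{3/2}/\Delta$, and so $M\ll m^{1/2}N^{3/4}\le\Delta$. Let $n_x(y)$ count
the elements of $\cA$ in $(y-M,y]$ which are congruent to $x$. We have
$\sum_x\int n_x=kM$ and
\[
\sum_x\int n_x^2=\sum_{m\mid d}r(d)(M-|d|)_+\le kM+\frac{M^2}m .
\]
Since $k\ll N^{1/2}$, the numbers $Z_x=M^{-2}\int_0^{N+M}(n_x-\mu)^2$ satisfy
\[
\sum_xZ_x\le\frac kM+\frac1m\Big(1-\frac{k^2}N+\frac{k^2M}{N^2}\Big)\ll\frac\Delta{mN}.
\]
For $I=[s,t]$ we have $\int_{s+M}^tn_x\le M\,a(x;I)\le\int_s^{t+M}n_x$, where the first
integral is read as $0$ if $t<s+M$. If $|I|\le Y$, the Cauchy--Schwarz inequality gives
\[
\Big|a(x;I)-\frac{k|I|}{mN}\Big|\le\mu+\big((Y+M)Z_x\big)^{1/2}.
\]
The sum in the theorem is thus $\ll m\mu^2+(Y+M)\Delta/(mN)\ll N^{1/2}+Y\Delta/(mN)$,
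which is the stated bound. \Qed

\mysection{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
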